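\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\e}{\varepsilon}
\newcommand{\bpf}[1][Proof.]{\smallskip\noindent{\it #1} }
\newcommand{\epf}{\nolinebreak\hspace{5pt}\rule{4pt}{8pt}\medskip}

\title{Minimum Density of $k$-Cliques in Graphs with Independence Number
Less Than $l$, for Growing $k$ and $l$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_{k,l}$ be the limiting minimum density of $k$-cliques in graphs with
independence number less than $l$. The problem of finding $c_{k,l}$ goes back to
Erd\H os, and Pikhurko and Vaughan solved it for eight pairs $(k,l)$. We show that
$c_{k,l}=(\Theta(k\log l/l))^{\binom k2}$ whenever
$\sqrt{\log\log l}\le k\le l^{1/3-\e}$. For every pair $(k,l)$ we give upper and
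lower bounds whose bases differ by a factor $O(1+|\log(k/l)|)$. This determines
$\log c_{k,l}$ asymptotically when $k/l$ tends to $0$ or to infinity.
\end{abstract}

\section{Introduction}

We begin with the basic definitions. Graphs are finite and simple, $\alpha(G)$
is the independence number of $G$, and logarithms are natural. An
\emph{expansion} of a graph is obtained by turning its vertices into disjoint
cliques and its edges into complete bipartite graphs. Write $f(n,k,l)$ for the
least number of $k$-cliques in an $n$-vertex graph $G$ with $\alpha(G)<l$, and put
$$
 c_{k,l}=\lim_{n\to\infty} f(n,k,l)\Big/\binom nk .
$$
The function $f$ was introduced by Erd\H os~\cite{E}, who asked whether $l-1$
disjoint cliques are optimal. Nikiforov~\cite{N} proved that the limit exists
and that this construction is optimal for only finitely many pairs $k,l\ge3$.

Few values are known. Goodman's theorem~\cite{G} gives $c_{3,3}=1/4$. Pikhurko and
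Vaughan~\cite{PV} used flag algebras to find $c_{3,l}$ for $4\le l\le7$ and
$c_{k,3}$ for $4\le k\le 7$. The pairs $(3,4)$ and $(4,3)$ were also settled by
Das, Huang, Ma, Naves and Sudakov~\cite{DHMNS}. Later, $c_{4,5}$ was found by
Parczyk, Pokutta, Spiegel and Szab\'o~\cite{PPSS}, and $c_{8,3}$ by Bodn\'ar and
Pikhurko~\cite{BP}. Each pair needs its own computation.

For larger parameters one looks for estimates. A theorem of Bohman and
Mubayi~\cite{BM} gives $c_{3,l}=\Theta(l^{-3}\log^2l)$. Their paper and that of
Post~\cite{P} also treat larger fixed $k$, with constants that depend on $k$.
When $k$ grows, the standard tools are the Erd\H os--Szekeres recursion for lower
bounds and expansions of random graphs for upper bounds; see Conlon~\cite{C} and
Sawin~\cite{Sa}. For $k\le l/2$ they place $c_{k,l}^{1/\binom k2}$ between
quantities of order $k/l$ and $(k/l)\log(l/k)$.

We prove three theorems. The first, which is our main result, closes this gap
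for $k$ up to a power of $l$.

\begin{theorem}[Order of the Base]\label{th:main}
For every $\e\in(0,1/3)$ there is $l_0$ such that, for all $l\ge l_0$ and
$3\le k\le l^{1/3-\e}$,
\begin{equation}\label{eq:main}
 \frac1{\log l}\left(\frac{\e}{2000}\cdot\frac{k\log l}{l}\right)^{\binom k2}
 \le c_{k,l}\le \left(18\cdot\frac{k\log l}{l}\right)^{\binom k2}.
\end{equation}
If $k\to\infty$ and $k=l^{o(1)}$, then the constants $\e/2000$ and $18$ can be
replaced by $e^{-1/2}-o(1)$ and $2+o(1)$ respectively.
\end{theorem}

Once $k\ge\sqrt{\log\log l}$, the factor $1/\log l$ can be absorbed into the
constant. So expansions of random graphs are then optimal up to a constant factor
in the base. The point of the theorem is its uniformity in $k$, and we claim no
novelty for bounded $k$.

The second theorem applies to all pairs.

\begin{theorem}[All Pairs]\label{th:all}
There is an absolute constant $C$ with the following property. Let $k,l\ge3$ and
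$\Lambda=1+|\log(k/l)|$. Then
\begin{align}
 \left(\frac{k}{110\,l}\right)^{\binom k2}&\le c_{k,l}\le
 \left(\frac{18\,k\Lambda}{l}\right)^{\binom k2} &&\text{if }k\le l,\label{eq:I}\\
 \left(\frac{l\Lambda}{33\,k}\right)^{(l-2)k}&\le c_{k,l}\le
 \left(\frac{C\,l\Lambda^2}{k}\right)^{(l-2)k} &&\text{if }k\ge l.\label{eq:II}
\end{align}
For $l=4$, the upper bound in \eqref{eq:II} holds with $\Lambda$ in place of
$\Lambda^2$.
\end{theorem}

In particular, with no other assumption on $k,l\ge3$,
$$
 \log\frac1{c_{k,l}}=(1+o(1))\times
 \begin{cases}\binom k2\log(l/k)&\text{as } l/k\to\infty,\\[2pt]
 (l-2)k\log(k/l)&\text{as } k/l\to\infty.\end{cases}
$$

The bounds in \eqref{eq:I} are the standard ones mentioned above and are included
for completeness. The upper bound in \eqref{eq:II} comes from the Ramsey graphs of
Brada\v c~\cite{B}. For fixed $l$ it is implicit in his paper, and what we add is
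a count that is uniform in $l$. The statement for $l=4$ is a short deduction from
a theorem of Shangguan~\cite{Sg}.

The number $f(n,k,l)$ is positive exactly when $n$ is at least the Ramsey number
$R(k,l)$. Our method also bounds this threshold.

\begin{theorem}[Positivity Threshold]\label{th:ramsey}
For every $\e\in(0,1/3)$, all large $l$ and all $3\le k\le l^{1/3-\e}$,
$$
 R(k,l)\le l\left(\frac{4000}{\e}\cdot\frac{l}{k\log l}\right)^{k-2}.
$$
\end{theorem}

For fixed $k$, Ma and Yang~\cite{MY} recently proved that
$R(k,l)\le(\frac1{(k-2)!}+o(1))\,l^{k-1}/(\log l)^{k-2}$.
Theorem~\ref{th:ramsey} extends this, up to a constant in the base, to
polynomially large $k$.

Here is the idea behind Theorem~\ref{th:main}. If there are few $k$-cliques, then
adjacent vertices rarely have many common neighbours. Tur\'an's theorem transfers
this property to all pairs at the cost of one factor $l$, which is negligible in
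a high moment. We then show that one high moment of the codegree can be kept
under control while an independent set is built greedily.

\section{Notation}

Write $x\sim y$ if the vertices $x$ and $y$ are adjacent or equal, and let
$\Gamma(x)=\{y: y\sim x\}$. A \emph{weighted graph} $(G,w)$ has non-negative vertex
weights $w_x$ with sum $1$. Let $w(X)=\sum_{x\in X}w_x$, and let
$$
 d(x)=w(\Gamma(x)),\qquad d(x,y)=w(\Gamma(x)\cap\Gamma(y)).
$$
For $X\subseteq V(G)$, let $t_k(X)$ be the sum of $w_{x_1}\cdots w_{x_k}$ over all
$(x_1,\dots,x_k)\in X^k$ with $x_i\sim x_j$ for all $i,j$. Put $t_k=t_k(V(G))$.

The \emph{$N$-sample} of $(G,w)$ is the following random graph on
$[N]=\{1,\dots,N\}$. Choose $x_1,\dots,x_N$ independently according to $w$, and
join distinct $i,j$ if $x_i\sim x_j$. Its independence number is at most
$\alpha(G)$.

\begin{lemma}\label{lm:weights}
The constant $c_{k,l}$ is the infimum of $t_k$ over all weighted graphs with
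$\alpha(G)<l$. Moreover, for all $n\ge k$,
$$
 c_{k,l}\,n^k-\binom k2n^{k-1}\le k!\,f(n,k,l)\le c_{k,l}\,n^k .
$$
\end{lemma}

\bpf Let $c$ be the infimum. The $n$-sample has $t_k\binom nk$ cliques of order
$k$ on average, so $f(n,k,l)\le c\binom nk$. Uniform weights on an extremal graph
give $cn^k\le k!f(n,k,l)+\binom k2n^{k-1}$, where the last term bounds the number
of tuples with a repeated entry. Hence $c=c_{k,l}$.\epf

By homogeneity, if $\alpha(G)<l$ then
\begin{equation}\label{eq:hom}
 t_k(X)\ge c_{k,l}\,w(X)^k\qquad\text{for every }X\subseteq V(G).
\end{equation}
We have $c_{1,l}=c_{k,2}=1$, and $c_{2,l}=1/(l-1)$ by Tur\'an's theorem.

For an integer $h\ge1$, define the codegree moments
$$
 B_h=\sum_{x,y}w_xw_y\,d(x,y)^h,\qquad B_h^*=\sum_{x\sim y}w_xw_y\,d(x,y)^h,
$$
where the sums are over ordered pairs.

\begin{lemma}\label{lm:transfer}
If $\alpha(G)<l$, then $B_h\le lB_h^*$.
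\end{lemma}

\bpf For $z=(z_1,\dots,z_h)\in V(G)^h$, let $w_z=\prod_i w_{z_i}$ and
$X_z=\bigcap_i\Gamma(z_i)$. Then $B_h=\sum_zw_z\,w(X_z)^2$ and
$B_h^*=\sum_zw_z\,t_2(X_z)$. Apply \eqref{eq:hom} with $k=2$.\epf

\section{Lower Bounds in Theorems~\ref{th:main} and~\ref{th:all}}

\subsection{Independent Sets from a Codegree Moment}

The next lemma is our main tool. Deleting the closed neighbourhood of a random
vertex is Shearer's method~\cite{Sh}, and a potential is optimised before the
deletion in~\cite{MY} as well. Campos, Jenssen, Michelen and
Sahasrabudhe~\cite{CJMS} obtained a conclusion of the same kind from a bound on
the maximum codegree; we use their theorem in Section~\ref{sub}.

\begin{lemma}\label{lm:moment}
Let $h\ge4$ be an integer, let $s\ge h$ and let $0<p\le1/50$. If a weighted graph
$G$ satisfies
$$
 t_2\le p\qquad\text{and}\qquad B_h\le b:=8^{-s}h^{-2h}p^{h+4},
$$
then $\alpha(G)\ge s/(100p)$.
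\end{lemma}

\bpf Put $\gamma=1/s\le1/4$. For any non-negative vector $w$ on $V(G)$, with sum
$W$, define $t_2$ and $B_h$ by the same polynomials as above, and let
$$
 P=t_2+pW^2,\qquad Q=B_h+bW^{h+2},\qquad g=P^{1-\gamma}Q^\gamma .
$$
The function $g$ is homogeneous of degree $\kappa=2+\gamma h\le3$. For $r\ge1$,
let $M(r)$ be the minimum of $g$ over those $w$ with $W=1$ whose support induces a
graph of independence number at most $r$. The minimum exists by compactness. With
$g_0=p^{1-\gamma}b^\gamma$, our assumptions give $M(\alpha(G))\le2g_0$.

\begin{claim}\label{cl:step}
If $M(r)\le4g_0$, then $r\ge2$ and $M(r-1)\le(1+62\gamma p)M(r)$.
\end{claim}

\bpf[Proof of Claim.] Let $w$ attain $M(r)$, and discard the vertices of weight
zero. Since $P\ge p$ and $Q\ge b$, we have $P\le4^{4/3}p<7p$ and $Q\le4^sb$. Thus
$\beta=B_h^{1/h}$ satisfies
\begin{equation}\label{eq:beta}
 \beta\le2^{-s/h}h^{-2}p^{1+4/h}.
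\end{equation}

Define a random tuple $S$ as follows. With probability $1-\gamma$ it is a pair
$(x,y)$, drawn from the distribution $({\bf 1}_{x\sim y}+p)w_xw_y/P$. With
probability $\gamma$ it is a tuple $(x,y,z_1,\dots,z_h)$, drawn from the
distribution
$$
 \big({\bf 1}_{z_1,\dots,z_h\in\Gamma(x)\cap\Gamma(y)}+b\big)\,
 w_xw_yw_{z_1}\cdots w_{z_h}/Q .
$$
The expected number of entries of $S$ equal to a vertex $v$ is
$w_v\,\partial(\log g)/\partial w_v$. As $w$ is a minimiser, these partial
derivatives are all equal. By Euler's identity their common value is $\kappa$. So
\begin{equation}\label{eq:stat}
 \text{each $v$ occurs in $S$ on average $\kappa w_v$ times.}
\end{equation}
Counting only the occurrences in pairs gives $2(1-\gamma)d(v)/P\le3$. Hence
$d(v)\le2P<14p<1$ for every $v$.

Let $w^v$ be obtained from $w$ by setting the weights on $\Gamma(v)$ to zero. Its
support is non-empty and has independence number at most $r-1$. So $r\ge2$ and
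$$
 g(w^v)\ge(1-d(v))^\kappa M(r-1)\ge(1-\kappa d(v))M(r-1).
$$
On the other hand, the weighted AM--GM inequality gives
$$
 \frac{g(w^v)}{g(w)}\le(1-\gamma)\frac{P(w^v)}{P(w)}+\gamma\frac{Q(w^v)}{Q(w)}
 =\Pr\big[\text{no entry of $S$ is in }\Gamma(v)\big].
$$
Define the \emph{overlap} of $S$ to be
$\sum_{u\in S}d(u)-w\big(\bigcup_{u\in S}\Gamma(u)\big)$, where entries are counted
with multiplicity, and let $\Omega$ be its expectation. By \eqref{eq:stat}, the
expectation of $\sum_{u\in S}d(u)$ is $\kappa t_2$. Averaging the last two displays
over $v$ with weights $w_v$, we obtain
\begin{equation}\label{eq:avg}
 (1-\kappa t_2)M(r-1)\le(1-\kappa t_2+\Omega)M(r).
\end{equation}
Since $\kappa t_2\le21p\le1/2$, it remains to show that $\Omega\le31\gamma p$.

The overlap of a pair is $d(x,y)$. By H\"older's inequality and \eqref{eq:beta},
its conditional expectation is at most
$$
 \frac{t_2^{1-1/h}\beta+p\beta}{P}\le2p^{-1/h}\beta
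 \le2\cdot\frac hs\cdot\frac p{h^2}\le\gamma p .
$$

The overlap of a long tuple is at most $d(x)+d(y)+\sum_{i<j}d(z_i,z_j)$. For every
set $X$, H\"older's inequality gives
$\sum_{z,z'\in X}w_zw_{z'}d(z,z')\le w(X)^{2-2/h}\beta$. We use this for
$X=\Gamma(x)\cap\Gamma(y)$ and for the whole vertex set. It shows that the
conditional expectation of $d(z_i,z_j)$ is at most
$$
 \frac1Q\Big(\beta\sum_{x,y}w_xw_y\,d(x,y)^{h-2/h}+b\beta\Big)
 \le\frac{\beta^{1-2/h}B_h+b\beta}{Q}\le\beta^{1-2/h}.
$$
Here we used the power mean inequality and $\beta\le1$. For $h\ge4$ we have
$(1+4/h)(1-2/h)\ge1$ and $h^{4/h}\le4$, so \eqref{eq:beta} gives
$\beta^{1-2/h}\le4p/h^2$. Thus a long tuple has expected overlap at most $28p+2p$.
Altogether $\Omega\le\gamma p+30\gamma p$, as required.\epf

If $(1+62\gamma p)^{\alpha(G)-1}\le2$, then repeated use of Claim~\ref{cl:step}
gives $M(1)\le4g_0$, which the same claim forbids. Hence
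$62\gamma p\,\alpha(G)>\log2$, and the lemma follows.\epf

We apply it in the following form.

\begin{lemma}\label{lm:apply}
Let $\e\in(0,1/3)$, let $l$ be large in terms of $\e$, let $h\ge6/\e$ be an
integer, and let $1/l\le p\le l^{-2\e}/h^2$. If a weighted graph satisfies
$\alpha(G)<l$, $t_2\le p$ and $B_h^*\le2p^{2h}$, then
$\alpha(G)\ge\e h\log l/(300p)$.
\end{lemma}

\bpf Let $s=\e h(\log l)/3\ge h$. By Lemma~\ref{lm:transfer},
$$
 \frac{B_h}{h^{-2h}p^{h+4}}\le2lp^{-4}(h^2p)^h\le l^{6-2\e h}\le l^{-\e h}\le8^{-s}.
$$
Now use Lemma~\ref{lm:moment}.\epf

\subsection{Case $k\le l^{1/3-\e}$}\label{poly}

The proof is by induction on the order of the clique. The next lemma describes a
first failure of the induction.

\begin{lemma}\label{lm:fail}
Let $j\ge3$ and $0<p_2\le\dots\le p_j=p$. Put $b_1=1$ and $b_i=p_i^{i-1}b_{i-1}$.
Suppose that $c_{i,l}\ge b_i$ for all $i<j$ but $c_{j,l}<b_j$. Then, with $h=j-2$,
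there is a weighted graph such that
\begin{equation}\label{eq:fail}
 \alpha(G)<l,\qquad d(x)\le p\ \text{ for all }x,\qquad B_h^*\le p^{2h+1}.
\end{equation}
\end{lemma}

\bpf By Lemma~\ref{lm:weights}, some weighted graph with $\alpha(G)<l$ has
$t_j<b_j$. Keep $G$, choose the weights so as to minimise $t_j$, and discard the
vertices of weight zero. The partial derivatives $j\,t_{j-1}(\Gamma(x))$ of $t_j$
are now all equal, so $t_{j-1}(\Gamma(x))=t_j$ for every $x$. By \eqref{eq:hom} we
get $b_{j-1}d(x)^{j-1}<b_j$, that is, $d(x)<p$. Also
$$
 b_j>t_j=\sum_{x\sim y}w_xw_y\,t_{j-2}(\Gamma(x)\cap\Gamma(y))\ge b_{j-2}B_h^*,
$$
and $b_j/b_{j-2}=p_j^{j-1}p_{j-1}^{j-2}\le p^{2h+1}$.\epf

Let $l$ be large, and set
\begin{equation}\label{eq:pj}
 p_2=\frac1l,\qquad p_j=\frac{\e j\log l}{600\,l}\quad(3\le j\le k).
\end{equation}
We show that $c_{j,l}\ge b_j$ for all $j\le k$. This holds for $j\le2$. Suppose
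that it first fails at $j\ge3$, and take $G$, $p$ and $h$ from
Lemma~\ref{lm:fail}. Note that $t_2\le p$, that $p\ge1/l$, and that
$h^2p\le l^{-3\e}\log l\le l^{-2\e}$.

If $h\ge6/\e$, then Lemma~\ref{lm:apply} gives $\alpha(G)\ge2hl/j\ge l$, a
contradiction.

Suppose that $h<6/\e$, so that $\e j<7$ and $p=l^{-1+o(1)}$. By H\"older's
inequality,
$$
 t_3=B_1^*\le t_2^{1-1/h}(B_h^*)^{1/h}\le p^3 .
$$
Let $N=\lceil p^{-5/4}\rceil$. On average the $N$-sample has at most $N^2p/2$
edges and at most $N^3p^3=o(N)$ triangles. So some outcome has at most $N^2p$
edges and at most $N/2$ triangles. Deleting a vertex from each triangle leaves a
triangle-free graph with at least $N/2$ vertices and average degree at most $4Np$.

Shearer~\cite{Sh} proved that a triangle-free graph with $m$ vertices and average
degree at most $D$ has an independent set of size $(1-o(1))m(\log D)/D$ as
$D\to\infty$. Therefore
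$$
 \alpha(G)\ge\Big(\frac1{32}-o(1)\Big)\frac{\log l}{p}\ge\frac{15\,l}{\e j}>l,
$$
which is again a contradiction.

We conclude that
$$
 c_{k,l}\ge b_k\ge\frac1{\log l}\prod_{j=2}^k
 \left(\frac{\e j\log l}{600\,l}\right)^{j-1}.
$$
The geometric mean of $1,\dots,k$ with the increasing weights $j-1$ is at least
the unweighted one, which is at least $k/e$. Since $600e<2000$, the lower bound in
\eqref{eq:main} follows.

\subsection{Case $k=l^{o(1)}$}\label{sub}

Here we use the following theorem from~\cite{CJMS}. If an $m$-vertex graph has
maximum degree at most $\Delta$, and any two distinct vertices have at most
$\Delta/(2\log\Delta)^7$ common neighbours, then it has an independent set of size
$(1-o(1))m(\log\Delta)/\Delta$ as $\Delta\to\infty$.

Fix $\delta\in(0,1/2)$. Take $p_2$ and $p_3$ from \eqref{eq:pj} with $\e=1/4$, and
let $p_j=(1-\delta)(j-3)(\log l)/l$ for $4\le j\le k$. By Section~\ref{poly}, we
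have $c_{j,l}\ge b_j$ for $j\le3$. Suppose that this first fails at some $j\ge4$,
and take $G$, $p$ and $h\ge2$ from Lemma~\ref{lm:fail}. The estimates below are
uniform in $j$.

Let $\eta=(k\log l)^{-8}=l^{-o(1)}$, and call a pair $(x,y)$ \emph{close} if
$d(x,y)\ge\eta p$. By Lemma~\ref{lm:transfer} and \eqref{eq:fail}, the close pairs
have total weight at most $\mu=lp^{h+1}\eta^{-h}$. Let $N=\lfloor\eta/\mu\rfloor$
and $D=Np$. Since $p=l^{-1+o(1)}$,
$$
 \log D=(1+o(1))(h-1)\log l .
$$
In particular, $\eta D\ge l^{1-o(1)}$ while $\log N=l^{o(1)}$.

Consider the $N$-sample. By the Chernoff bound and a union bound, with probability
$1-o(1)$ all degrees are at most $\Delta=(1+o(1))D$, and every pair that is not
close has at most $2\eta D$ common neighbours. The expected number of close pairs
is at most $N^2\mu=o(N)$, so we can remove them all by deleting $o(N)$ vertices.
As $2\eta D\le\Delta/(2\log\Delta)^7$, the quoted theorem gives
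$$
 \alpha(G)\ge(1-o(1))\frac{(h-1)\log l}{p}=\frac{1-o(1)}{1-\delta}\,l>l,
$$
a contradiction.

Thus $c_{k,l}\ge b_k$. As $k\to\infty$,
$$
 \binom k2^{-1}\sum_{j=4}^k(j-1)\log\frac{j-3}{k}\longrightarrow
 \int_0^12x\log x\,dx=-\frac12 .
$$
Since $\delta$ was arbitrary, we obtain the constant $e^{-1/2}-o(1)$ in
Theorem~\ref{th:main}.

\subsection{Arbitrary $k$ and $l$}

Let $k\ge2$, $l\ge3$ and $0<u<1$, and take a weighted graph with $\alpha(G)<l$. If
$d(x)\ge u$ for all $x$, then
$t_k=\sum_xw_xt_{k-1}(\Gamma(x))\ge u^{k-1}c_{k-1,l}$. Otherwise some set
$V(G)\setminus\Gamma(x)$ has weight more than $1-u$ and independence number less
than $l-1$. This gives the Erd\H os--Szekeres recursion (compare~\cite{C,Sa})
\begin{equation}\label{eq:ES}
 c_{k,l}\ge\min\big\{u^{k-1}c_{k-1,l},\ (1-u)^kc_{k,l-1}\big\}.
\end{equation}
By induction, $c_{k,l}\ge u^{\binom k2}(1-u)^{k(l-2)}$. If $k\le l$, take
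$u=k/(2l)$. The second factor is then at least $e^{-k^2}\ge e^{-4\binom k2}$. As
$2e^4<110$, this proves the lower bound in \eqref{eq:I}.

For \eqref{eq:II} we let $u$ vary. Put $\phi(x)=\frac x{11}\log\frac ex$ for
$0<x\le1$, and $\phi(x)=\frac1{11}$ for $x\ge1$. Then $\phi$ is non-decreasing,
$\phi(x)/x$ is non-increasing, and
\begin{equation}\label{eq:phi}
 2e\,\phi(x)\le x\log(1/\phi(x)).
\end{equation}
Indeed, this is clear for $x\ge1$. For $x\le1$ it follows from $2e/11<1/2$ and
$\phi(x)\le\sqrt{x/e}$.

We prove by induction that $c_{k,m+2}\ge\phi(m/k)^{mk}$ for all $k\ge1$ and
$m\ge0$, where the right-hand side is read as $1$ if $m=0$. The cases $k=1$ and
$m=0$ are trivial. Otherwise let $y=\phi(m/k)$ and $u=1-ey$, noting that $ey<1/2$.
By \eqref{eq:phi},
$$
 u^{k-1}c_{k-1,m+2}\ge e^{-2eyk}\,y^{m(k-1)}\ge y^{mk}.
$$
For $m\ge2$ we have $\phi((m-1)/k)\ge(1-1/m)y$ and $(1-1/m)^{m-1}\ge1/e$. So, for
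every $m\ge1$,
$$
 (1-u)^kc_{k,m+1}\ge(ey)^k\,e^{-k}y^{(m-1)k}=y^{mk}.
$$
Now \eqref{eq:ES} completes the induction. If $k\ge l\ge3$, then
$\phi((l-2)/k)\ge l\Lambda/(33k)$, which is the lower bound in \eqref{eq:II}.

\section{Upper Bounds in Theorems~\ref{th:main} and~\ref{th:all}}

\subsection{Case $k\le l$}

As in~\cite{Sa}, we use a random graph. Let $k/l\le p<1$ and
$N=\lceil kp^{-k}\rceil$, so that $\log N\le k\Lambda$. Give $G(N,p)$ uniform
weights. A random $k$-tuple has exactly $i$ distinct entries with probability at
most $\binom ki(k/N)^{k-i}\le\binom kip^{k(k-i)}$. Hence the expectation of $t_k$
is at most
$$
 \sum_{i=1}^k\binom kip^{k(k-i)+\binom i2}\le2^kp^{\binom k2}.
$$
The probability that $\alpha(G(N,p))\ge l$ is at most $(Ne^{-p(l-1)/2})^l$.
Whenever this is less than $1/2$, Lemma~\ref{lm:weights} gives
$c_{k,l}\le2^{k+1}p^{\binom k2}$.

We may take $p=6k\Lambda/l$, since the upper bound in \eqref{eq:I} is trivial if
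this is at least $1$. As $2^{k+1}\le3^{\binom k2}$, that bound follows. It implies
the upper bound in \eqref{eq:main}, because $\Lambda\le\log l$ for $3\le k\le l$.
If $k\to\infty$ and $k=l^{o(1)}$, then we may take $p=(2+\delta)k(\log l)/l$ for
any fixed $\delta>0$. This finishes the proof of Theorem~\ref{th:main}.

\subsection{Case $k\ge l$}

The construction is taken from Brada\v c~\cite{B}. So is the plan of counting
independent sequences one term at a time, which builds on Alon and
R\"odl~\cite{AR}. To obtain the right dependence on $l$, we charge each term to
several potentials at once.

Let $r=l-1\ge2$ and let $q$ be a prime. A \emph{point} is a one-dimensional
subspace of $\mathbb F_q^{r+1}$, and $\perp$ refers to the standard bilinear form.
A subspace of dimension $i\ge1$ contains between $q^{i-1}$ and $2q^{i-1}$ points.
Every point is orthogonal to the same proportion $\pi\in[\frac1{2q},\frac1q]$ of
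all points. The $0/1$ orthogonality matrix $A$ satisfies
$A^2=q^{r-1}I+\frac{q^{r-1}-1}{q-1}J$, where $J$ is the all-ones matrix. So every
real function $\psi$ on the points satisfies
\begin{equation}\label{eq:mix}
 \sum_a\Big(\sum_{y\perp a}\psi(y)-\pi\sum_y\psi(y)\Big)^2\le q^{r-1}\sum_y\psi(y)^2 .
\end{equation}

A \emph{flag} is a pair $(a,b)$ of orthogonal points. There are at least
$q^{2r-1}$ flags. The vertices of the graph $H$ are the triples $(a,b,\tau)$, where
$(a,b)$ is a flag and $\tau\in[T]$. For $\tau<\tau'$, join $(a,b,\tau)$ to
$(a',b',\tau')$ if $a\perp b'$ and $a'\not\perp b$.

If an $m$-clique of $H$ is listed by increasing $\tau$, then $a_i\perp b_j$ for
$i\le j$ and $a_{j+1}\not\perp b_j$. So $a_1,\dots,a_m$ are linearly independent
and orthogonal to $b_m$, whence $m\le r$. Thus the complement of $H$ has
independence number less than $l$.

Call a sequence of flags $(a_i,b_i)$ \emph{good} if, for all $i<j$, the relation
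$a_i\perp b_j$ implies $a_j\perp b_i$. Let $Z$ be the number of good sequences of
length $k$. Apply Lemma~\ref{lm:weights} to the complement of $H$ with uniform
weights, and let $T\to\infty$. This gives
\begin{equation}\label{eq:Z}
 c_{k,l}\le Z\,q^{-(2r-1)k}.
\end{equation}

Fix a good sequence. For a point $y$, let $U(y)$ be the span of $y$ and of all
$b_i$ with $a_i\perp y$, and let $\rho(y)=\dim U(y)$. For $\sigma\in[r]$, put
$$
 \psi_\sigma(y)=2^{-\rho(y)}{\bf 1}_{\rho(y)\le\sigma},\qquad
 \Psi_\sigma=\sum_y\psi_\sigma(y).
$$
An \emph{extension} is a flag $(a,b)$ that can be appended so that the sequence
stays good. It satisfies $a\perp U(b)$, so $\rho(b)\le r$. Extensions never
increase $\Psi_\sigma$. Say that an extension \emph{reduces} $\sigma$ if
$\Psi_\sigma$ is positive and gets multiplied by at most $1-\frac1{16q}$. Its
\emph{depth} is the largest $j\in\{0,\dots,r+1-\rho(b)\}$ such that it reduces all
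of $\rho(b),\dots,\rho(b)+j-1$.

\begin{claim}\label{cl:depth}
A good sequence has at most $2^{5r}q^{r+j}$ extensions of depth $j$.
\end{claim}

\bpf[Proof of Claim.] Fix $\rho\in[r]$ and let $Y=\{b:\rho(b)=\rho\}$. We count the
extensions of depth $j$ with $b\in Y$, and we may assume that $Y\ne\emptyset$. Each
$b\in Y$ lies in at most $2q^{r-\rho}$ extensions. If $j=r+1-\rho$, this already
gives the bound $4q^{2r-\rho}\le4q^{r+j}$.

Otherwise $\sigma=\rho+j$ is at most $r$ and is not reduced. Write
$\psi=\psi_\sigma$ and $\Psi=\Psi_\sigma$, and note that $\Psi\ge2^{-r}|Y|$.

Call $b$ \emph{popular} if $\sum_{y:\,b\subseteq U(y)}\psi(y)\ge\Psi/(8q)$. When
$\psi(y)>0$, the space $U(y)$ has at most $2q^{\sigma-1}$ points. So at most
$16q^\sigma$ points are popular, and they account for at most $32q^{r+j}$ of our
extensions.

Call $a$ \emph{poor} if $\sum_{y\perp a}\psi(y)<\Psi/(4q)$, and let $X$ be the set
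of poor points. By \eqref{eq:mix} and $\psi^2\le\psi$, we have
$|X|\le16q^{r+1}/\Psi$. Hence $|X||Y|\le2^{r+4}q^{r+1}$. By \eqref{eq:mix} for the
indicator function of $Y$ and the Cauchy--Schwarz inequality, the number of flags
in $X\times Y$ is at most
$$
 |X||Y|/q+\sqrt{q^{r-1}|X||Y|}\le2^{r+5}q^r .
$$

If $a$ is not poor and $b$ is not popular, then the points $y$ with $y\perp a$ and
$b\not\subseteq U(y)$ have total $\psi$-value at least $\Psi/(8q)$. Appending
$(a,b)$ raises $\rho(y)$ for each of them, and so at least halves $\psi(y)$. Thus
$\sigma$ would be reduced, which is excluded.

Summing over $\rho$, we get at most $r(32+2^{r+5})q^{r+j}\le2^{5r}q^{r+j}$
extensions.\epf

Initially $\Psi_\sigma\le q^r$, and a positive value of $\Psi_\sigma$ is at least
$2^{-r}$. So along a good sequence each $\sigma$ is reduced at most
$1+16qr\log(2q)\le33rq\log q$ times. The depths therefore add up to at most
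$33r^2q\log q$. There are at most $(r+1)^k\le2^{rk}$ sequences of depths, and
Claim~\ref{cl:depth} gives
$$
 Z\le(2^{6r}q^r)^k\exp(33r^2q\log^2q).
$$
If $k\ge rq\log^2q$, then \eqref{eq:Z} and $r\le2(r-1)$ yield
$$
 c_{k,l}\le(e^{38r}q^{1-r})^k\le(e^{76}/q)^{(l-2)k}.
$$

Let $x=k/(l\Lambda^2)$. If $x<2$, then the upper bound in \eqref{eq:II} is trivial.
Otherwise take a prime $q\in[x/2,x]$. Then $\log q\le\Lambda$, so
$k\ge rq\log^2q$, and the bound holds with $C=2e^{76}$.

\subsection{Case $l=4$}

Shangguan~\cite[Theorem~1.2]{Sg} proved that there are constants $A_0,C_0>0$ with
the following property. For every large odd power $q$ of two, there is a
$K_4$-free graph $H$ on $N=1+q+\dots+q^5$ vertices with at most $(C_0q^3/m)^m$
independent sets of size $m=\lceil A_0q\log q\rceil$.

We may assume that $k$ is large. Take the largest such $q$ with $3m\le k$, so that
$q=\Theta(k/\log k)$, and let $x=\lceil C_0q^3\rceil$. Then $H$ has at most
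$\binom xm$ independent $m$-sets. By the Kruskal--Katona theorem, it has at most
$\binom xj$ independent $j$-sets for every $j\ge m$. Hence the number of
edge-free $k$-tuples with at least $m$ distinct entries is at most $x^k$. The
number of $k$-tuples with fewer than $m$ distinct entries is at most
$N^mm^k\le(N^{1/3}m)^k\le x^k$. The complement of $H$ now shows that
$$
 c_{k,4}\le2(x/N)^k\le\big(O(\log k)/k\big)^{2k}.
$$
This finishes the proof of Theorem~\ref{th:all}.

\section{Proving Theorem~\ref{th:ramsey}}

Take $p_j$ from \eqref{eq:pj}. Let $R_2=l$, and let $R_j=2R_{j-1}/p_j$ for
$j\ge3$. We show by induction that $R(j,l)\le R_j$ for $2\le j\le k$. The case
$j=2$ is trivial. For $3\le j<6/\e+2$ it follows from the bound
$R(j,l)\le(1+o(1))l^{j-1}/(\log l)^{j-2}$, proved for fixed $j$ by Li, Rousseau and
Zang~\cite{LRZ}.

Let $h=j-2\ge6/\e$ and $p=p_j$, and suppose that $R(j,l)>R_j$. Take a $K_j$-free
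graph $G$ on $N=\lfloor R_j\rfloor\ge R_j/2$ vertices with $\alpha(G)<l$, and give
it uniform weights. By induction, $d(x)\le R_{j-1}/N\le p$ for all $x$, and
$d(x,y)\le2R_{j-2}/N\le p^2$ for all distinct adjacent $x,y$. Since $1/N\le p^h$,
$$
 B_h^*\le p^h/N+p^{2h}\le2p^{2h}.
$$
Lemma~\ref{lm:apply} gives $\alpha(G)\ge2hl/j\ge l$, a contradiction.

Finally, $k!/2\ge(k/e)^{k-2}$ and $1200e<4000$, so $R_k$ is at most the bound
stated in the theorem.\epf

\section{Concluding Remarks}

Our estimates give no new exact value of $c_{k,l}$. For $k\ge l^{1/3}$ and
$l\ge5$, they also leave a factor of order $\Lambda$ in the base undetermined. The
exponent $1/3$ comes from the $\binom h2$ terms $d(z_i,z_j)$ in the proof of
Claim~\ref{cl:step}. Even in a random graph each of them is about $p^2$, and our
argument needs their sum to be $O(p)$.

In Theorem~\ref{th:main} and for $l=4$, exactly one factor $\Lambda$ appears in
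the base. We were unable to decide whether this is always so.

\begin{problem}
Is it true, uniformly over $k,l\ge3$, that
$$
 c_{k,l}=\Lambda^{-1}\big(\Theta(k\Lambda/l)\big)^{\binom k2}\ \text{ for }k\le l,
 \qquad
 c_{k,l}=\big(\Theta(l\Lambda/k)\big)^{(l-2)k}\ \text{ for }k\ge l\,?
$$
\end{problem}

\end{document}
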